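\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\RR}{\mathbb R}
\newcommand{\maC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Fredholm conditions]{Fredholm conditions on isotypical
components: a short proof for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a finite abelian group $\Gamma$ act on a closed manifold, let $P$
be a $\Gamma$-invariant classical pseudodifferential operator, and let
$\alpha$ be a character of $\Gamma$. Baldare, C\^ome, Lesch, and
Nistor proved that the restriction of $P$ to the $\alpha$-isotypical
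components of the Sobolev spaces is Fredholm exactly when $P$ is
$\alpha$-elliptic. Their proof, like the later ones, analyzes the
$C^*$-algebra of invariant symbols. We give a short, direct proof. It
applies the Fredholm estimate to one family of oscillating sections,
supported in an open set that each group element either fixes
pointwise or moves off itself. After one additional computation with
characters, the same argument covers all finite groups.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

On a closed manifold, the Fredholm property of a classical
pseudodifferential operator can be read off from its principal symbol.
If the operator commutes with a finite group $\Gamma$, then it is the
direct sum of its restrictions to the isotypical components, and one
may ask for a similar criterion for a single summand. For $\Gamma$
abelian, Baldare, C\^ome, Lesch, and Nistor \cite{BCLN1} found the
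answer: the summand belonging to $\alpha \in \widehat\Gamma$ is
Fredholm if, and only if, the operator is ``$\alpha$-elliptic.'' The
purpose of this paper is to give {\em an elementary proof of their
theorem that uses only the basic symbolic calculus.}

The proof in \cite{BCLN1} describes the primitive ideal spectrum of
the $C^*$-algebra of invariant symbols and computes the kernel of the
map from this algebra to the Calkin algebra of the isotypical
component. The same strategy was carried out for all finite groups in
\cite{BCLN2} and for compact Lie groups in \cite{BCN}. We know of no
published proof that avoids this map. The later papers \cite{Baldare,
BSS}, on local principles and on operators with shifts, take the
theorem as an input. A closely related, much older result is due to
Antonevich \cite{Antonevich}. As recalled in \cite{BSS}, he showed
that ellipticity is necessary and sufficient for the Fredholm property
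of operators with a finite, effective group of shifts. None of these
results is used below.

We first recall the statement and then describe the argument.

\subsection{The $\alpha$-ellipticity condition}
Let $\Gamma$ be a finite abelian group acting smoothly on a compact
manifold $M$ without boundary. As in \cite{BCLN1}, we take $M$
connected. Both the commutativity of $\Gamma$ and the connectedness of
$M$ will be dropped in Subsection \ref{ssec.general}. Let $E_0, E_1
\to M$ be $\Gamma$-equivariant complex vector bundles, and let
$\psi^m(M; E_0, E_1)^\Gamma$ be the space of $\Gamma$-invariant
classical pseudodifferential operators of order $m \in \RR$ between
them. We write $\mathcal H_\alpha$ for the $\alpha$-isotypical
component of a $\Gamma$-module $\mathcal H$ and $\pi_\alpha(T)$ for
the restriction of an equivariant map $T$ to these components.

The subgroup
\begin{equation*}
  \Gamma_0 := \{ \gamma \in \Gamma \mid \gamma x = x \text{ for all }
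  x \in M \}
\end{equation*}
is the {\em minimal isotropy group} of \cite{BCLN1} (see Subsection
\ref{ssec.actions}). It is contained in the isotropy group
$\Gamma_\xi$ of every $\xi \in T_x^*M \smallsetminus \{0\}$. If $P \in
\psi^m(M; E_0, E_1)^\Gamma$, then its principal symbol
$\sigma_m(P)(\xi) : E_{0x} \to E_{1x}$ commutes with $\Gamma_\xi$. For
each $\rho \in \widehat\Gamma_\xi$, it therefore restricts to a map
between the $\rho$-isotypical components of the fibers,
\begin{equation}\label{eq.block}
  \pi_\rho\big(\sigma_m(P)(\xi)\big) : E_{0x\rho} \to E_{1x\rho}\,.
\end{equation}

\begin{definition}[\cite{BCLN1}]\label{def.elliptic}
Let $\alpha \in \widehat\Gamma$. The operator $P$ is {\em
$\alpha$-elliptic} if the map \eqref{eq.block} is invertible for all
$\xi \in T^*M \smallsetminus \{0\}$ and all $\rho \in
\widehat\Gamma_\xi$ with $\rho\vert_{\Gamma_0} =
\alpha\vert_{\Gamma_0}$. (The map $0 \to 0$ counts as invertible.)
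\end{definition}

\subsection{Statement of the main result}
The following is the main theorem of \cite{BCLN1}.

\begin{theorem}\label{thm.main}
Let $\Gamma$ and $M$ be as above, $m, s \in \RR$, $P \in \psi^m(M;
E_0, E_1)^\Gamma$, and $\alpha \in \widehat\Gamma$. Then
\begin{equation*}
  \pi_\alpha(P) : H^s(M; E_0)_\alpha \to H^{s-m}(M; E_1)_\alpha
\end{equation*}
is Fredholm if, and only if, $P$ is $\alpha$-elliptic.
\end{theorem}

The condition says that $P$ is elliptic on the subbundles on which
$\Gamma_0$ acts by $\alpha$, so its sufficiency is immediate. The
obstacle to proving its necessity lies at the points with larger
isotropy, where sections of type $\alpha$ may fail to fill the fiber:
an odd function, for instance, vanishes on the mirror of a reflection.
Our observation is that one never has to work at such points. If the
symbol annihilates a vector, then it almost annihilates it on an open
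set. Every non-empty open set contains a smaller one on whose sections
the isotypical projection is bounded below by $1/|\Gamma|$. Since this
constant does not depend on the set, an oscillating section supported
there violates the Fredholm estimate.

The ingredients are known. Testing on oscillating sections is the
classical way to recover a symbol; see \cite{Hormander}. The splitting
of the bundles under $\Gamma_0$ and the use of the density of the
points with minimal isotropy come from \cite[Sections 3.3 and
4.2]{BCLN1}. The closest earlier argument is in \cite[Section
3.1]{BCN}. There, invariant oscillating sections identify the part of
a primitive ideal spectrum that lies over the principal orbits, and
the other orbits are then treated by a separate construction. What we
add is the uniform bound of Lemma \ref{lemma.lower}, which lets the
test give the whole theorem in one step. As a result, we need no
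$C^*$-algebras, induced representations, slices, principal orbit
theorem, or complex powers. Nor do we assume the classical fact that
Fredholm operators are elliptic, which is the case $\Gamma = 1$.

\subsection{Contents of the paper}
Section \ref{sec.prelim} fixes the notation and proves three standard
lemmas. Section \ref{sec.symbol} contains the main step, Proposition
\ref{prop.injective}. In Section \ref{sec.applications} we deduce
Theorem \ref{thm.main} and then extend it to arbitrary finite groups
and to disconnected manifolds.

\section{Preliminaries}\label{sec.prelim}

By averaging, we choose $\Gamma$-invariant metrics on $M$ and on all
equivariant bundles. We write $|\cdot|$ for the norms on the fibers
and $\|\cdot\|$ for the $L^2$-norm.

\subsection{Group representations}
The group acts on sections by $(\gamma u)(x) = \gamma\,
u(\gamma^{-1}x)$. The operator
\begin{equation}\label{eq.projection}
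  p_\alpha := \frac{1}{|\Gamma|} \sum_{\gamma \in \Gamma}
  \overline{\alpha(\gamma)}\, \gamma
\end{equation}
is a bounded projection of $H^s(M; E)$ onto $H^s(M; E)_\alpha$. It
commutes with all invariant operators, and it is orthogonal on $L^2(M;
E)$. In particular, $\pi_\alpha(A^*) = \pi_\alpha(A)^*$ for every
invariant bounded operator $A$ between $L^2$-spaces.

\subsection{Group actions on manifolds}\label{ssec.actions}
We need only one geometric fact.

\begin{lemma}\label{lemma.disjoint}
Every non-empty open set $V \subset M$ contains a non-empty open set
$U$ such that $\gamma U \cap U = \emptyset$ for all $\gamma \in \Gamma
\smallsetminus \Gamma_0$.
\end{lemma}

\begin{proof}
For $\gamma \in \Gamma$, the set $\{x \mid \gamma x = x,\ d_x\gamma =
\id\}$ is closed. It is also open, because $\gamma \circ \exp_x =
\exp_{\gamma x} \circ\, d_x\gamma$. Since $M$ is connected, an element
$\gamma \notin \Gamma_0$ therefore cannot fix $V$ pointwise. So it
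moves some point of $V$, and a small open neighborhood $V' \subset V$
of that point satisfies $\gamma V' \cap V' = \emptyset$. Replace $V$
with $V'$ and repeat for the finitely many remaining $\gamma \notin
\Gamma_0$.
\end{proof}

The points of $U$ have isotropy group exactly $\Gamma_0$, so
$\Gamma_0$ is indeed the minimal isotropy group.

\subsection{Pseudodifferential operators}
We use the following textbook facts \cite[Sections 18.1 and
19.2]{Hormander}. Operators of order $m$ are bounded from $H^s$ to
$H^{s-m}$, and those of order $-1$ are compact on $L^2$. The principal
symbol is compatible with products, adjoints, and bundle isomorphisms,
and every smooth homogeneous symbol is the principal symbol of some
operator. An elliptic operator of order $m$ is Fredholm from $H^s$ to
$H^{s-m}$ for all $s$.

\begin{lemma}\label{lemma.elliptic}
If $Q \in \psi^m(M; E_0, E_1)^\Gamma$ is elliptic, then
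$\pi_\alpha(Q)$ is Fredholm from $H^s(M; E_0)_\alpha$ to $H^{s-m}(M;
E_1)_\alpha$ for all $s$.
\end{lemma}

\begin{proof}
The operator $Q$ is Fredholm and commutes with $p_\alpha$. Hence the
kernel and the cokernel of $\pi_\alpha(Q)$ are direct summands of
those of $Q$.
\end{proof}

The next lemma is the usual oscillatory test and involves no group.

\begin{lemma}\label{lemma.test}
Let $A \in \psi^0(M; E_0, E_1)$, and let $\Omega \subset M$ be a
coordinate chart over which $E_0$ and $E_1$ are trivialized. For $u
\in \maC_c^\infty(\Omega; E_0)$ and $\xi \in \RR^n \smallsetminus
\{0\}$, $n = \dim M$, put $u_t(x) := e^{it x \cdot \xi} u(x)$. Then,
as $t \to +\infty$,
\begin{equation*}
  u_t \to 0 \ \text{ weakly in } L^2 \quad \text{and} \quad \|A u_t\|
  \to \|\sigma_0(A)(\,\cdot\,, \xi)\, u\| \,.
\end{equation*}
\end{lemma}

\begin{proof}
The weak convergence is the Riemann--Lebesgue lemma. Let $\chi \in
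\maC_c^\infty(\Omega)$ be equal to $1$ on $\supp u$. Then $A u_t =
\chi A \chi u_t + [A, \chi] u_t$, and $\|[A, \chi] u_t\| \to 0$
because $[A, \chi]$ is compact. In the chart, $\chi A \chi = a(x, D)$
for a classical symbol $a$ of order zero, so
\begin{equation*}
  e^{-it x \cdot \xi} (\chi A \chi u_t)(x) = (2\pi)^{-n} \int e^{i x
  \cdot \eta}\, a(x, t\xi + \eta)\, \hat u(\eta)\, d\eta \,.
\end{equation*}
The symbol $a$ is bounded, it vanishes for $x \notin \supp \chi$, and
$a(x, t\xi + \eta) \to \chi(x)^2 \sigma_0(A)(x, \xi)$. By dominated
convergence, the right-hand side tends to $\sigma_0(A)(x, \xi) u(x)$
pointwise and boundedly, and hence in $L^2$.
\end{proof}

\section{The principal symbol}\label{sec.symbol}

\subsection{Splitting off the minimal isotropy}
The group $\Gamma_0$ acts on each fiber of $E_i$, $i = 0, 1$. Let
\begin{equation*}
  F_i := \{ v \in E_i \mid \gamma v = \alpha(\gamma) v \text{ for all }
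  \gamma \in \Gamma_0 \} \,.
\end{equation*}
This is a smooth $\Gamma$-invariant subbundle, since it is the range
of the invariant bundle projection $|\Gamma_0|^{-1} \sum_{\gamma \in
\Gamma_0} \overline{\alpha(\gamma)}\, \gamma$.

\begin{lemma}\label{lemma.split}
There is $P_F \in \psi^m(M; F_0, F_1)^\Gamma$ such that
$\pi_\alpha(P_F) = \pi_\alpha(P)$ and such that $P_F$ is elliptic if,
and only if, $P$ is $\alpha$-elliptic.
\end{lemma}

\begin{proof}
The sections of $F_i$ are the sections of $E_i$ on which $\Gamma_0$
acts by $\alpha$. Hence $H^s(M; E_i)_\alpha = H^s(M; F_i)_\alpha$, and
$P$ restricts to an operator $P_F \in \psi^m(M; F_0, F_1)^\Gamma$ with
$\pi_\alpha(P_F) = \pi_\alpha(P)$. For $\xi \in T_x^*M \smallsetminus
\{0\}$, the fiber $F_{ix}$ is the direct sum of the spaces
$E_{ix\rho}$ with $\rho \in \widehat\Gamma_\xi$ and
$\rho\vert_{\Gamma_0} = \alpha\vert_{\Gamma_0}$. So
$\sigma_m(P_F)(\xi)$ is the direct sum of the maps \eqref{eq.block}
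that appear in Definition \ref{def.elliptic}.
\end{proof}

\subsection{Injectivity of the symbol}
In this subsection, each of $F$ and $F'$ stands for one of the bundles
$F_0, F_1$.

\begin{lemma}\label{lemma.lower}
Every non-empty open set $V \subset M$ contains a non-empty open set
$U$ such that
\begin{equation*}
  \|u\| \le |\Gamma|\, \|p_\alpha u\| \quad \text{for all } u \in
  \maC_c^\infty(U; F) \,.
\end{equation*}
\end{lemma}

\begin{proof}
Take $U$ from Lemma \ref{lemma.disjoint}. If $\gamma \notin \Gamma_0$,
then $\gamma u$ vanishes on $U$. If $\gamma \in \Gamma_0$, then
$\gamma u = \alpha(\gamma) u$. By \eqref{eq.projection}, $p_\alpha u =
(|\Gamma_0|/|\Gamma|)\, u$ on $U$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop.injective}
Let $A \in \psi^0(M; F, F')^\Gamma$. If $\pi_\alpha(A) : L^2(M;
F)_\alpha \to L^2(M; F')_\alpha$ is Fredholm, then $\sigma_0(A)$ is
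injective at every point of $T^*M \smallsetminus \{0\}$.
\end{proposition}

\begin{proof}
Let $K$ be the orthogonal projection of $L^2(M; F)$ onto the
finite-dimensional space $\ker \pi_\alpha(A)$. Since $\pi_\alpha(A)$
has closed range, there is $C > 0$ with $\|w - Kw\| \le C \|Aw\|$ for
all $w \in L^2(M; F)_\alpha$. Taking $w = p_\alpha u$ and using
$Kp_\alpha = K$ and $Ap_\alpha = p_\alpha A$, we get
\begin{equation}\label{eq.estimate}
  \|p_\alpha u\| \le C \|Au\| + \|Ku\| \quad \text{for all } u \in
  L^2(M; F) \,.
\end{equation}

Suppose that $\sigma_0(A)(x_0, \xi) v = 0$ with $\xi \ne 0$ and $v \ne
0$. Choose a chart $\Omega \ni x_0$ over which $F$ and $F'$ are
trivialized, and extend $\xi$ and $v$ to $\Omega$ as constants. The
set
\begin{equation*}
  V := \Big\{ x \in \Omega \ \Big\vert\ |\sigma_0(A)(x, \xi) v| <
  \frac{|v|}{2C|\Gamma|} \Big\}
\end{equation*}
is open and contains $x_0$. Let $U \subset V$ be given by Lemma
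\ref{lemma.lower}. Pick a function $0 \ne f \in \maC_c^\infty(U)$, and
put $u := fv$ and $u_t := e^{it x \cdot \xi} u$. By Lemma
\ref{lemma.lower} and \eqref{eq.estimate},
\begin{equation*}
  \|u\| = \|u_t\| \le |\Gamma|\, \|p_\alpha u_t\| \le C|\Gamma|\,
  \|Au_t\| + |\Gamma|\, \|Ku_t\| \,.
\end{equation*}
Let $t \to +\infty$. Since $K$ has finite rank, Lemma \ref{lemma.test}
and the definition of $V$ give
\begin{equation*}
  \|u\| \le C|\Gamma|\, \|\sigma_0(A)(\,\cdot\,, \xi)\, u\| \le
  \tfrac12 \|u\| \,.
\end{equation*}
This contradicts $u \ne 0$.
\end{proof}

\section{Applications and extensions}\label{sec.applications}

\subsection{Fredholm conditions}
It remains to pass to order zero and to take adjoints.

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lemma.split}, we must show that $\pi_\alpha(P_F)$ is
Fredholm if, and only if, $P_F$ is elliptic. The ``if'' part is Lemma
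\ref{lemma.elliptic}.

Assume that $\pi_\alpha(P_F)$ is Fredholm. For $r \in \RR$, let
$\Lambda_i^r$ be an invariant operator on $F_i$ of order $r$ with
principal symbol $|\xi|^r \id$, obtained by averaging any operator
with this symbol over $\Gamma$. Put
\begin{equation*}
  A := \Lambda_1^{s-m} P_F \Lambda_0^{-s} \in \psi^0(M; F_0,
  F_1)^\Gamma \,.
\end{equation*}
By Lemma \ref{lemma.elliptic}, $\pi_\alpha(A)$ is a product of three
Fredholm operators. Thus $\pi_\alpha(A)$ and $\pi_\alpha(A^*) =
\pi_\alpha(A)^*$ are Fredholm between the $\alpha$-components of
$L^2$. By Proposition \ref{prop.injective}, both $\sigma_0(A)$ and
$\sigma_0(A^*) = \sigma_0(A)^*$ are injective. Hence $\sigma_m(P_F) =
|\xi|^m \sigma_0(A)$ is invertible.
\end{proof}

If $\Gamma_0 = 1$, then $F_i = E_i$, so $\pi_\alpha(P)$ is Fredholm
exactly when $P$ is elliptic. This is the case applied to mixed
boundary value problems in \cite[Section 5.2]{BCLN1}.

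\subsection{General finite groups and disconnected manifolds}
\label{ssec.general}
Now let $\Gamma$ be any finite group, let $M$ be any closed
$\Gamma$-manifold, and let $\alpha$ be an irreducible representation
of $\Gamma$, with character $\chi_\alpha$. The isotypical projection
is then
\begin{equation}\label{eq.projection2}
  p_\alpha = \frac{\dim \alpha}{|\Gamma|} \sum_{\gamma \in \Gamma}
  \overline{\chi_\alpha(\gamma)}\, \gamma
\end{equation}
(see \cite[Section 2.6]{Serre}). For $x \in M$, let $N_x$ be the
subgroup that fixes the connected component of $x$ pointwise. Then
$N_{\gamma x} = \gamma N_x \gamma^{-1}$, and $N_x \subset \Gamma_\xi$
for $\xi \in T_x^*M$. We call $P$ {\em $\alpha$-elliptic} if the map
\eqref{eq.block} is invertible whenever $\Hom_{N_x}(\rho, \alpha) \ne
0$. For $\Gamma$ abelian, this is Definition \ref{def.elliptic},
imposed on each component with its own minimal isotropy group. For $M$
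connected, it is the condition of \cite{BCLN2}, and the next theorem
is then the main result of that paper.

\begin{theorem}\label{thm.general}
With this definition, Theorem \ref{thm.main} holds for every finite
group $\Gamma$ and every closed $\Gamma$-manifold $M$.
\end{theorem}

\begin{proof}
Lemmas \ref{lemma.elliptic} and \ref{lemma.test} are unchanged. Apart
from these, the proofs of Proposition \ref{prop.injective} and Theorem
\ref{thm.main} use only Lemmas \ref{lemma.split} and
\ref{lemma.lower}. So it suffices to define $F_i$ and to check these
two lemmas. For $E = E_i$, let
\begin{equation*}
  c_x := \frac{\dim \alpha}{|\Gamma|} \sum_{\gamma \in N_x}
  \overline{\chi_\alpha(\gamma)}\, \gamma \ \in \ \End(E_x) \,.
\end{equation*}
Let $m_\beta$ be the multiplicity of $\beta \in \widehat N_x$ in
$\alpha\vert_{N_x}$. By Schur's lemma and the orthogonality of
characters, $c_x$ acts on the $\beta$-isotypical component of $E_x$ as
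the scalar
\begin{equation*}
  \frac{m_\beta\, |N_x| \dim \alpha}{|\Gamma| \dim \beta} \,,
\end{equation*}
which is either $0$ or at least $1/|\Gamma|$. Let $F_x$ be the range
of $c_x$, that is, the sum of the components with $m_\beta \ne 0$.
These spaces form a smooth subbundle $F = F_i$ over each component of
$M$. It is $\Gamma$-invariant because $\gamma c_x \gamma^{-1} =
c_{\gamma x}$.

{\em Lemma \ref{lemma.lower}.} Shrink $V$ so that it lies in the
component of a point $x$. The proof of Lemma \ref{lemma.disjoint}
gives a non-empty open $U \subset V$ with $\gamma U \cap U =
\emptyset$ for $\gamma \notin N_x$. For $u \in \maC_c^\infty(U; F)$,
Equation \eqref{eq.projection2} yields $p_\alpha u = cu$ on $U$, and
$|cu| \ge |u|/|\Gamma|$ pointwise.

{\em Lemma \ref{lemma.split}.} Restriction of sections to the
component of $x$ commutes with $N_x$. On that component, the elements
of $H^s(M; E)_\alpha$ thus contain only those $\beta$ with $m_\beta
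\ne 0$. Hence $H^s(M; E)_\alpha = H^s(M; F)_\alpha$. Let $P_F$ be the
restriction of $P$ to the sections of $F_0$, followed by the
orthogonal projection $E_1 \to F_1$. Then $P_F$ is invariant and
$\pi_\alpha(P_F) = \pi_\alpha(P)$.

Finally, let $W \subset E_x$ be an irreducible $\Gamma_\xi$-submodule
of type $\rho$. The submodule $W \cap F_x$ is either $0$ or $W$, and
it is non-zero exactly when $\Hom_{N_x}(\rho, \alpha) \ne 0$. So $F_x$
is the direct sum of the spaces $E_{x\rho}$ for these $\rho$, and
$\sigma_m(P_F)(\xi)$ is the direct sum of the corresponding maps
\eqref{eq.block}.
\end{proof}

\subsection{Non-discrete groups}
Finiteness is used in Lemmas \ref{lemma.disjoint} and
\ref{lemma.lower}, and it cannot be dispensed with. For a compact Lie
group, invertibility of the symbol on the non-zero covectors normal to
the orbits already makes every $\pi_\alpha(P)$ Fredholm
\cite{Atiyah}. That case is studied in \cite{BCN}, and we make no
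claim about it here.

\end{document}
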